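\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\def\PP{{\mathrm P}}
\def\EE{{\mathrm E}}
\def\R{\mathbb{R}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\ind{{\bf 1}}
\def\bn{{\bf n}}
\def\eps{\varepsilon}
\def\ep{\hfill $\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{On the law of the total progeny of the birth-and-assassination process, for an arbitrary killing distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find an asymptotic equivalent of the probability that exactly $n$ particles are born in the birth-and-assassination process, for every killing distribution and every birth rate. In the stable regime we also give explicit two-sided bounds, uniform up to criticality, and a necessary and sufficient condition for a pure power law. The starting point is that the total progeny is always a mixture of geometric variables.

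\noindent {\em MSC-class:} 60J80.
\end{abstract}

\section{Introduction}

\subsubsection*{Birth-and-assassination process}

The birth-and-assassination process of Aldous and Krebs \cite{AK} is a branching process in which a particle is protected as long as its parent is alive. Bordenave \cite{B08} discovered that, for exponential killing times, the total number of born particles has a heavy tail, and he computed the tail exponent. In this paper we obtain the asymptotics of the individual probabilities of this variable, with no assumption on the killing times.

Fix $\lambda>0$ and a random variable $K$ with values in $(0,\infty)$. An ancestor $\emptyset$ is born at time $0$. During its life, every particle gives birth at the points of its own Poisson process of rate $\lambda$. Every particle $\bn$ carries an independent copy $K_\bn$ of $K$. The ancestor dies at time $D_\emptyset=K_\emptyset$, and a particle $\bn$ with parent $\bn'$ dies at time $D_\bn=D_{\bn'}+K_\bn$. Let $N$ be the number of particles ever born, ancestor included. The process is {\em stable} if $N<\infty$ almost surely. We set $\phi(u)=\EE e^{uK}\in(0,\infty]$, $\phi'(u)=\EE Ke^{uK}$ and $\phi''(u)=\EE K^2e^{uK}$.

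\begin{theorem}[Aldous and Krebs \cite{AK}, Kortchemski \cite{Ko}]\label{th:stab}
The process is stable if and only if $\lambda\phi(u)\le u$ for some $u>0$.
\end{theorem}

These papers assume that $\phi$ is finite near $0$. If it is not, the condition also fails for $K\wedge b$ when $b$ is large, and $N$ is monotone in the killing times, so the statement remains true. In the stable regime, convexity and Fatou's lemma allow us to define $\alpha$, $\beta$, $\gamma$ by
$$
\{u>0:\lambda\phi(u)\le u\}=[\alpha,\beta],\qquad \gamma=\beta/\alpha .
$$
We always have $\lambda\phi(\alpha)=\alpha$ and $\lambda\phi'(\alpha)\le1$, but $\lambda\phi(\beta)<\beta$ may occur. The main theorem of \cite{B08} states that, for $K$ exponential with mean $1$ and $\lambda<1/4$,
$$
\sup\{p:\EE N^p<\infty\}=\gamma=\frac{1+\sqrt{1-4\lambda}}{1-\sqrt{1-4\lambda}} .
$$

Bordenave \cite{B14} extended this result to the chase-escape process on trees. Kortchemski \cite{Ko} found the tail asymptotics for that model, and asked what happens for the birth-and-assassination process with a general $K$. His tool is the theorem of A\"\i d\'ekon, Hu and Zindy \cite{AHZ} on killed branching random walks, which gives tails of order $n^{-\gamma}$ and, at criticality, $1/(n\log^2n)$. The birth events of our process can be arranged into a binary branching random walk, so when $\phi$ is finite beyond $\beta$ the asymptotics of $\PP(N>n)$ are within the reach of \cite{AHZ}. Local asymptotics were obtained by Maillard \cite{Ma} for branching Brownian motion with absorption, from the analysis of a complex differential equation, following an idea of Pemantle. For branching L\'evy processes with negative jumps, Profeta \cite{Pr} gives the order of the tail. Our results are local, they need no moment or regularity assumption, and they include the laws of $K$ for which neither of the two standard behaviors occurs.

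They are expressed through the function $w$ which vanishes on $(-\infty,0)$ and solves
\begin{equation}\label{eq:w}
w(x)=1-\lambda\int_0^x\EE w(y-K)\,dy,\qquad x\ge0 .
\end{equation}
Explicitly, $w(x)=1+\sum_{k\ge1}(-\lambda)^k\,\EE(x-K_1-\cdots-K_k)_+^k/k!$ for $x\geq 0$. In the stable regime $w$ is positive on $[0,\infty)$, and
$$
\rho(x)=\lambda\,\EE w(x-K)/w(x)=-w'(x)/w(x)
$$
is non-decreasing with limit $\alpha$ (Lemma \ref{le:w}). For $n\geq2$ and $x\geq0$, define $x_n$ and $R(x)$ by
$$
w(x_n)=\frac1n,\qquad R(x)=\int_0^\infty e^{-\lambda r}w(x+r)\big(\rho(x+r)-\rho(x)\big)\,dr .
$$

\begin{theorem}\label{th:order}
For every law of $K$ and every $\lambda_0>0$, there exist $c,C>0$ such that, for all $\lambda\ge\lambda_0$ in the stable regime and all $n\ge2$,
$$
c\,\frac{R(x_n)}n\le\PP(N=n)\le C\,\frac{R(x_n)}n .
$$
\end{theorem}

The idea is that a particle which lives for a time $x_n$ has about $n$ descendants. The quantity $R(x)$ measures the chance that some lifetime exceeds $x$, an excess $r$ being discounted by $e^{-\lambda r}$. A first consequence is the extension of Bordenave's theorem to all killing laws.

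\begin{corollary}\label{cor:mom}
In the stable regime, $\EE N=\alpha/\lambda$, and for real $p>1$, $\EE N^p<\infty$ if and only if $\lambda\phi(p\alpha)<p\alpha$. In particular $\sup\{p:\EE N^p<\infty\}=\gamma$.
\end{corollary}

Theorem \ref{th:order} can be sharpened to an equivalent, still without any assumption. Let $Y(t)$ be the number of born particles when the ancestor dies at time $t$. We will see that $w(t)Y(t)$ converges in law to a variable $Z\in(0,\infty)$. Let $\tilde Z=e^{\alpha K}Z'$, where $Z'$ is a copy of $Z$ and $Z,Z',K$ are independent. The variables $Z+\tilde Z$, $Z$ and $\tilde Z$ have continuous densities on $(0,\infty)$. We denote by $h$ the first density minus the other two.

\begin{theorem}\label{th:equiv}
Assume that the process is stable, and let $L_n\to\infty$ with $L_n=o(\log\log n)$. Then
$$
\PP(N=n)\sim\frac1n\int_{-L_n}^\infty w(x_n+r)\big(\rho(x_n)-\rho(x_n+r)\big)\,e^{-\alpha r}h(e^{-\alpha r})\,dr .
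$$
\end{theorem}

The formula simplifies when $R$ is regular. Set $\psi(t)=(t^\gamma-t)/(\gamma-1)$ if $\gamma>1$, and $\psi(t)=t\log t$ if $\gamma=1$.

\begin{corollary}\label{cor:reg}
Assume that the process is stable.
\begin{itemize}
\item[(i)] If $R(x+r)/R(x)$ converges as $x\to\infty$ for every $r$, then
$$
\PP(N=n)\sim C_*\frac{R(x_n)}n,\qquad C_*=\frac{(\lambda+\alpha)(\lambda+\beta)}{\alpha^2}\int_0^\infty\psi(t)h(t)\,dt\in(0,\infty).
$$
If $\gamma=1$, then $C_*=(\lambda+\alpha)^2/(\alpha\lambda)$.
\item[(ii)] The sequence $n^{1+\gamma}\PP(N=n)$ always has a finite limit. The limit is positive if and only if $\alpha<\beta$, $\lambda\phi(\beta)=\beta$ and $\phi'(\beta)<\infty$. It is then equal to
$$
\frac{(\gamma-1)(1-\lambda\phi'(\alpha))^\gamma}{\lambda\phi'(\beta)-1}\int_0^\infty t^\gamma h(t)\,dt .
$$
\item[(iii)] If $\lambda\phi'(\alpha)=1$ and $\phi''(\alpha)<\infty$, then $\displaystyle\PP(N=n)\sim\frac{\EE N}{n^2\log^2n}$.
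\end{itemize}
\end{corollary}

In the setting of \cite{B08}, the uniformity in Theorem \ref{th:order} describes the passage from (ii) to (iii).

\begin{corollary}\label{cor:exp}
Let $K$ be exponential with mean $1$. If $\lambda<1/4$, then $n^{1+\gamma}\PP(N=n)$ has a positive finite limit. If $\lambda=1/4$, then $\PP(N=n)\sim2/(n\log n)^2$. Moreover, for every $\lambda_0>0$, uniformly in $\lambda\in[\lambda_0,1/4]$ and $n\ge2$,
$$
\PP(N=n)\asymp\Big(\sqrt{1-4\lambda}+\frac1{\log n}\Big)^2\,n^{-1-\gamma}.
$$
\end{corollary}

Our access to local probabilities comes from the following structural fact, which does not require stability. It says that $N$, on the event that it is finite, is a mixture of geometric variables.

\begin{theorem}\label{th:cm}
For every $\lambda>0$ and every law of $K$, there is a finite measure $\nu$ on $[0,1]$ such that $\PP(N=n)=\int r^{n-1}\nu(dr)$ for all $n\ge1$. The same holds for $Y(t)$, $t\geq 0$.
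\end{theorem}

Section \ref{sec:stable} contains the proofs of the above results. Several ingredients are borrowed. The recursive equation for $Y(t)$ is from \cite{B08}. The branching property of $t\mapsto Y(t)$ is Neveu's observation \cite{Ne} for branching Brownian motion. The link between moment sequences and Pick functions is classical (see \cite{LP}), and the flow in \S\ref{sub:cm} is of Loewner type (see \cite{FHS}). The function $w$ is a scale function in the sense of \cite{KKR}, and the use of a second barrier to count the progeny appears in \cite{AHZ,Ma,Pr}. Our upper bound is a good-$\lambda$ argument \cite{Bu}, and identity (\ref{eq:key}) is in the spirit of Goldie's implicit renewal theory \cite{Go}.

\subsubsection*{Unstable regime}

Theorem \ref{th:cm} also settles the remaining values of $\lambda$. Let $F_t(s)=\sum_n\PP(Y(t)=n)s^n$ and $G(s)=\sum_n\PP(N=n)s^n$.

\begin{theorem}\label{th:unst}
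If the process is unstable, there exists $s_*>1$ such that $G(s_*)=1$, and
$$
\PP(N=n)\sim\sqrt{\frac B{2\pi}}\;n^{-3/2}s_*^{-n},\qquad B=\EE\big[F_K(s_*)\big(1-G(F_K(s_*))\big)\big]\in(0,\infty).
$$
\end{theorem}

The proof is in Section \ref{sec:unst}. For related results on branching Brownian motion, see \cite{BBHM,Co}.

\section{Integral equations for the total progeny}\label{sec:stable}

We call $X_\bn(t)=(D_\bn-t)_+$ the {\em position} of a particle born before time $t$. Positions form a Markov process. Each particle moves down at unit speed and stays at $0$ once it gets there. While at a position $y>0$, it gives birth at rate $\lambda$ to a particle at position $y+K$. The number of particles born before a given time is dominated by a Yule process. We write $\PP_y$ for the law of the system started from one particle at $y$.

We have $N\stackrel d=Y(K)$ and
\begin{equation}\label{eq:rde}
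Y(t)\stackrel d=1+\sum_{\xi_i\le t}Y_i(\xi_i+K_i),
\end{equation}
where $\{\xi_i\}$ is a Poisson process of rate $\lambda$ and the $(Y_i,K_i)$ are independent copies of $(Y,K)$. If the system is started from $t+t'$ and the particles are stopped at level $t'$, we see a translate of the system started from $t$. Hence $Y(t+t')$ is distributed as a sum of $Y(t)$ independent copies of $Y(t')$, and $F_{t+t'}=F_t\circ F_{t'}$. We also have $G=\EE F_K$. By (\ref{eq:rde}) and the exponential formula, for every $s\geq0$,
\begin{equation}\label{eq:F}
F_t(s)=s\exp\Big(\lambda\int_0^t\big(\EE F_{r+K}(s)-1\big)dr\Big),
\end{equation}
with values in $[0,\infty]$. Moreover $t\mapsto F_t(s)$ is the smallest non-negative solution, since iterating (\ref{eq:F}) from $0$ counts the trees of bounded height. As $\EE F_{r+K}=G\circ F_r$, we obtain
\begin{equation}\label{eq:ode}
\partial_tF_t=\lambda F_t\,(G(F_t)-1),\qquad F_0(s)=s .
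\end{equation}
Set $q_n=\PP(N=n)$, $p_n(t)=\PP(Y(t)=n)$ and $\tilde p_n(t)=\EE p_n(t+K)$. On the coefficients, (\ref{eq:ode}) reads
\begin{equation}\label{eq:pn}
p_n'=\lambda\big((p*\tilde p)_n-p_n\big),\qquad (p*\tilde p)_n=\sum_{k=1}^{n-1}p_k\tilde p_{n-k}.
\end{equation}

\subsection{Proof of Theorem \ref{th:cm}}\label{sub:cm}

Let $\cC$ be the set of series $H(s)=\sum_{n\ge1}c_ns^n$ such that $\sum c_n\le1$ and $c_n=\int r^{n-1}\nu(dr)$ for some measure $\nu$ on $[0,1]$. This set is closed under mixtures and under coefficientwise limits. Let $F^H_t$ be the solution of (\ref{eq:ode}) with $H$ in place of $G$. We first show that $H\in\cC$ implies $F^H_t\in\cC$.

In the variables $\zeta=1/s$ and $\zeta_t=1/F_t^H(s)$, the equation becomes $\partial_t\zeta_t=\lambda b(\zeta_t)$, where
$$
b(\zeta)=\zeta\big(1-H(1/\zeta)\big)=\zeta-\nu([0,1])-\int\frac{r}{\zeta-r}\,\nu(dr).
$$
The function $b$ is analytic on $\Omega=\mathbb C\setminus[0,1]$. It is positive on $(1,\infty)$ and negative on $(-\infty,0)$, and $\Im b(\zeta)$ has the sign of $\Im\zeta$. A trajectory started in $\Omega$ therefore stays at a positive distance from $[0,1]$. At such a distance $b(\zeta)=\zeta+O(1)$, so there is no blow-up.

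It follows that $\zeta\mapsto1/\zeta_t$ is analytic on $\Omega$, real on $\R\setminus[0,1]$, maps the upper half-plane into the lower one, and is $O(1/\zeta)$ at infinity. By Nevanlinna's representation and Stieltjes inversion, it equals $\int(\zeta-r)^{-1}\nu_t(dr)$ for a finite measure $\nu_t$ on $[0,1]$. Since also $F^H_t(s)\le s$ on $(0,1)$, we get $F_t^H\in\cC$.

Thus $\Psi(H)=\EE F^H_K$ maps $\cC$ into itself. The coefficient of $s^n$ in $\Psi(H)$ depends only on $c_1,\dots,c_{n-1}$, and $\Psi(G)=G$. Hence the iterate $\Psi^k(0)$ agrees with $G$ up to order $k$. We conclude that $G\in\cC$, and then that $F_t=F_t^G\in\cC$. \ep

\medskip
In particular, $q_n$, $p_n(t)$ and $\tilde p_n(t)$ are non-increasing and convex in $n$.

\subsection{The linearized equation}

In the rest of Section \ref{sec:stable}, the process is stable and $\lambda\ge\lambda_0$. The letters $c,C$ denote positive constants which depend only on $\lambda_0$ and on the law of $K$. Note that $\lambda_0\le\lambda\le\alpha\le\beta\le C$, because $\lambda_0\phi(\beta)\le\beta$.

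By (\ref{eq:rde}), $\EE Y(t)$ is the smallest non-negative solution of $f(t)=1+\lambda\int_0^t\EE f(r+K)dr$, so $\EE Y(t)\le e^{\alpha t}$. Being multiplicative in $t$, it equals $e^{at}$ for some $a\le\alpha$, and the equation gives $a=\lambda\phi(a)$. Hence $a=\alpha$ and $\EE N=\phi(\alpha)=\alpha/\lambda$.

For $x\geq0$, set $W(x)=e^{\alpha x}w(x)$ and $g(x)=\lambda\EE[e^{\alpha K};K>x]$. Then $\int_0^\infty g=\lambda\phi'(\alpha)\le1$.

\begin{lemma}\label{le:w}
The function $w$ is positive on $[0,\infty)$, and $\rho$ is non-negative and non-decreasing with limit $\alpha$. For $x,y\ge0$,
\begin{equation}\label{eq:sub}
e^{-\alpha y}w(x)\le w(x+y)\le w(x)w(y).
\end{equation}
Moreover $W=1+g*W$ and $1\le W(x)\le C(1+x)$.
\end{lemma}

\noindent{\em Proof.} Iterate the equation
\begin{equation}\label{eq:rho}
\rho(x)=\lambda\EE\Big[\exp\Big(\int_{x-K}^x\rho\Big);K\le x\Big]
\end{equation}
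starting from $0$. The iterates increase, each is non-decreasing in $x$, and they are bounded by $\lambda\phi(\alpha)=\alpha$. Their limit $\rho$ solves (\ref{eq:rho}). Thus $\exp(-\int_0^x\rho)$ solves (\ref{eq:w}), and it equals $w$ by Gronwall's lemma. Since $\rho(\infty)=\lambda\phi(\rho(\infty))$, we have $\rho(\infty)=\alpha$, and (\ref{eq:sub}) follows.

Integrating $W'(x)=\alpha W(x)-\lambda\EE[e^{\alpha K}W(x-K);K\le x]$ gives $W=1+g*W$. So $W$ is a possibly defective renewal function. It is therefore non-decreasing and subadditive, and $W(1)\le e^\alpha$. \ep

\medskip
In particular $x_n\sim\alpha^{-1}\log n$. Define $\cA f(y)=f'(y)-\lambda\EE f(y+K)$. For $f$ bounded and Lipschitz, an integration by parts gives
\begin{equation}\label{eq:ibp}
\int_0^\infty w(r)\,\cA f(y+r)\,dr=-f(y),\qquad \int_0^\infty\rho(r)w(r)\,\cA f(r)\,dr=-\lambda\EE f(K).
\end{equation}
The second identity is the average of the first over $y=K$.

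For $x\in\R$, let $J(x)=\int_0^\infty e^{-\lambda r}w(x+r)dr$. For $x\geq0$, we have $w/(\lambda+\alpha)\le J\le w/\lambda$ and $J'(x)=\lambda J(x)-w(x)=-\lambda\EE J(x-K)$. Integration by parts and Fubini's theorem give
\begin{equation}\label{eq:R}
R(x)=w(x)-(\lambda+\rho(x))J(x)=\int_{(x,\infty)}e^{-\lambda(y-x)}J(y)\,d\rho(y).
\end{equation}
Consequently $(J/w)'=-R/w$.

\begin{lemma}\label{le:R}
For $0\le y\le x$, we have $ce^{-Cx}\le R(x)\le1$ and
$$
e^{-\lambda(x-y)}R(x)\le R(y)\le Ce^{C(x-y)}R(x).
$$
\end{lemma}

\noindent{\em Proof.} By (\ref{eq:R}), $R\le1$ and $e^{-\lambda x}R(x)$ is non-increasing. By (\ref{eq:rho}), for $r>0$,
$$
\rho(x+r)-\rho(x)\ge\lambda\PP(x<K\le x+r)+\lambda\EE\Big[\int_{x-K}^x(\rho(y+r)-\rho(y))dy;K\le x\Big].
$$
Choose $\delta,b>0$ with $\PP(2\delta\le K\le b)>0$. Multiply by $e^{-\lambda r}w(x+r)$, integrate in $r$ and use (\ref{eq:sub}). This gives
$$
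R(x)\ge c\,\PP(x<K\le b)+c\,\PP(2\delta\le K\le x)\int_{x-2\delta}^{x-\delta}R(y)dy,
$$
where the last term is absent if $x<2\delta$. One of the two probabilities is at least $c$, and the integral is at least $cR(x-\delta)$. Hence $R(0)\ge c$ and $R(x)\ge cR((x-\delta)_+)$. The lemma follows by iteration. \ep

\medskip
For $x,y\ge0$ we define
$$
f_x(y)=J(x-y)-\frac{J(x)}{w(x)}\,w(x-y),\qquad \bar f_x(y)=f_x(y)+R(x).
$$
If $y>x$, then $f_x(y)=J(0)e^{-\lambda(y-x)}$. If $y=x-z\in[0,x]$, the formulas above give
\begin{equation}\label{eq:f}
f_x(y)=w(z)\int_z^x\frac{R(t)}{w(t)}\,dt,\qquad \lambda\EE f_x(y+K)=\rho(z)f_x(y)+R(z).
\end{equation}
Thus $f_x$ is non-negative and bounded, $f_x(0)=0$, $\cA f_x=0$ on $(0,x)$, and $\lambda\EE f_x(K)=R(x)$.

For fixed $x$, we consider the positive operator on bounded functions on $[0,x]$
$$
Tf(y)=\lambda\int_0^y\EE[f(r+K);r+K\le x]\,dr .
$$
The function $U(y)=w(x-y)$ satisfies $TU=U-w(x)\le(1-w(x))U$. Hence $T^k\to0$ in norm, and we have a maximum principle: {\em a bounded function $\omega$ with $\omega\le T\omega$ is non-positive}. For $0<r\le x$, let
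$$
\Gamma(y,r)=\frac{w(x-y)w(r)}{w(x)}-w(r-y)\ind(y<r).
$$
It vanishes for $y>x$, and (\ref{eq:w}) gives
\begin{equation}\label{eq:green}
\Gamma(\cdot,r)=\ind_{[r,x]}+T\Gamma(\cdot,r),\qquad \lambda\EE\Gamma(K,r)\ge w(r)(\rho(x)-\rho(r)),
\end{equation}
with equality on the right for all but countably many $r$.

\begin{lemma}\label{le:f}
\begin{itemize}
\item[(i)] For $0\le y\le x$, $\bar f_x(y)\ge ce^{-C(x-y)}$ and $\EE f_x(y+K)\le C\bar f_x(y)$.
\item[(ii)] For $0\le L\le x$ and $y\geq0$, $\bar f_{x-L}(y)\le Ce^{CL}\bar f_x(y)$.
\item[(iii)] For $0\le y\le x$, $w(y)(\rho(x)-\rho(y))\bar f_x(y)\le C\,W(x-y)R(x)$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.} (i). Let $z=x-y$. If $y\ge1$, then $f_x(y)\ge\int_z^{z+1}R\ge cR(z)$. If $y<1$, then $R(x)\ge cR(z)$. So $\bar f_x(y)\ge cR(z)$, and we conclude by Lemma \ref{le:R} and (\ref{eq:f}).

(ii). The term $R(x-L)$ is controlled by Lemma \ref{le:R}. For the term $f_{x-L}(y)$, use (\ref{eq:f}), (\ref{eq:sub}) and Lemma \ref{le:R} if $y\le x-L$. Use (i) if $x-L<y\le x$, and the explicit value if $y>x$.

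(iii). Fix $0<r\leq x$ and let $\omega=f_x(r)\Gamma(\cdot,r)-\Gamma(r,r)f_x$. By (\ref{eq:f}), $f_x/U$ is non-decreasing on $[0,x]$, so $\omega\le0$ on $[r,\infty)$. For $y<r$, we have $\omega(y)=\lambda\int_0^y\EE\omega(t+K)dt$. Thus $\omega_+\le T\omega_+$ on $[0,x]$, and $\omega\le0$ everywhere. Evaluating at $K$ and using (\ref{eq:green}),
$$
w(r)(\rho(x)-\rho(r))f_x(r)\le\Gamma(r,r)R(x)\le W(x-r)R(x).
$$
The remaining term is at most $\alpha R(x)$. \ep

\subsection{The growth of $Y(t)$}

\begin{lemma}\label{le:Y}
\begin{itemize}
\item[(i)] For $0\le y\le x_n$, both $\EE[1\wedge Y(y)/n]$ and $\EE[1\wedge Y(y+K)/n]$ are at most $Cw(x_n-y)$.
\item[(ii)] For $r\ge0$, $\PP(Y(x_n+r)\le2n)\le Ce^{-\lambda r}$.
\item[(iii)] There is a constant $\Lambda\le C$ such that $\PP(1/\Lambda\le w(t)Y(t)\le\Lambda)\ge1/2$ for all $t\geq0$.
\item[(iv)] As $t\to\infty$, $w(t)Y(t)$ converges in law to some $Z\in(0,\infty)$. The function $S(\theta)=\EE(1-e^{-\theta Z})\,\EE(1-e^{-\theta\tilde Z})$ is $o(\theta)$ at $0$, and $\int_0^\infty S(\theta)\theta^{-2}d\theta=\alpha/\lambda$.
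\end{itemize}
\end{lemma}

\noindent{\em Proof.} Let $u$ solve $u'=\lambda(1-G(e^{-u}))$ with $u(0)=1$, and set $v=1-e^{-u}$. Since $1-s\le1-G(s)\le(\alpha/\lambda)(1-s)$, we have $\lambda v\le u'\le\alpha v$. Hence $u$ is an increasing bijection from $\R$ to $(0,\infty)$, and for $r\geq0$,
\begin{equation}\label{eq:ub}
u(-r)\le e^{-\lambda r/2},\qquad e^{-u(r)}\le e^{-\lambda r}.
\end{equation}
By (\ref{eq:ode}), for $r\in\R$ and $t\geq 0$,
\begin{equation}\label{eq:wave}
\EE e^{-u(r)Y(t)}=e^{-u(r+t)} .
\end{equation}
So $u'=\lambda\EE v(\cdot+K)$, and $\cA v=-\kappa$, where $\kappa=\lambda v\,\EE v(\cdot+K)$ lies between $\lambda v^2$ and $\alpha v^2$. By (\ref{eq:ibp}), for $x\geq0$,
\begin{equation}\label{eq:a}
a(x):=\frac{v(-x)}{w(x)}=\int_{-x}^\infty\frac{w(x+r)}{w(x)}\,\kappa(r)\,dr .
\end{equation}
By (\ref{eq:sub}), the part $r\ge0$ of the integral lies between $c$ and $C$. By (\ref{eq:sub}) and (\ref{eq:ub}), the other part is at most $\alpha\int_0^xW(z)e^{-\lambda z/2}a(z)dz$. Gronwall's lemma gives $a\le C$. Therefore
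\begin{equation}\label{eq:uw}
cw(x)\le u(-x)\le Cw(x),\qquad x\geq0.
\end{equation}
Statements (i) and (ii) follow from (\ref{eq:wave}) with $r=-x_n$, from (\ref{eq:ub}) and (\ref{eq:uw}), and from $\EE v(\cdot+K)\le Cv$. For (iii), apply (\ref{eq:wave}) with $r=\pm L-t$ and $L$ a large constant. Then $u(r)/w(t)$ is bounded above and below, because $0\leq u'/u\le\alpha$, while $e^{-u(\pm L)}$ is close to $0$ or $1$ by (\ref{eq:ub}).

By (\ref{eq:uw}), $\kappa(-z)\le Cw(z)^2$ for $z\geq0$. Dominated convergence in (\ref{eq:a}) gives
\begin{equation}\label{eq:theta}
u(-x)\sim\theta_0w(x),\qquad\theta_0=\int_\R e^{-\alpha r}\kappa(r)dr\in(0,\infty).
\end{equation}
Hence $u(r-t)/w(t)\to\theta_0e^{\alpha r}$. By (\ref{eq:wave}), $w(t)Y(t)$ converges in law to a variable $Z$ such that $\EE\exp(-\theta_0e^{\alpha r}Z)=e^{-u(r)}$. This transform tends to $1$ and $0$ at the two ends, so $Z\in(0,\infty)$. Finally $S(\theta_0e^{\alpha r})=\kappa(r)/\lambda$, which gives the last two claims. \ep

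\subsection{Proof of Theorem \ref{th:order}}

\subsubsection{Upper bound}

The upper bound follows from the next lemma by averaging over $y=K$.

\begin{lemma}\label{le:up}
For $n\ge2$, $k\ge n/2$ and $y\ge0$, we have $np_k(y)\le C\bar f_{x_n}(y)$.
\end{lemma}

\noindent{\em Proof.} Let $\sigma_x$ be the first time at which some position exceeds $x$, and let $V_x$ be this position. By Dynkin's formula, $\sum_\bn f_x(X_\bn(t\wedge\sigma_x))$ is a non-negative martingale. Hence
\begin{equation}\label{eq:V}
\EE_y[e^{-\lambda(V_x-x)};\sigma_x<\infty]\le Cf_x(y).
\end{equation}
Set $M_x(t)=\sum_\bn w(x-X_\bn(t))$, where the sum is over all particles born by time $t$, dead or alive. Before $\sigma_x$, this process increases only at births, and by at most $1$. Let $\tau_x$ be the first time at which $M_x\ge1$, and $m(x)=\PP_y(\tau_x<\sigma_x)$. On that event, $M_x(\tau_x)\le2$.

{\em Step 1: an exponential bound.} Let $\eta=\eps w-\eps^2(\rho w)*w^2$ on $[0,\infty)$, and $\eta=0$ on $(-\infty,0)$. By Lemma \ref{le:w},
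$$
(\rho w)*w^2(z)\le\alpha w(z)\int_0^\infty e^{\alpha r}w(r)^2dr\le Cw(z).
$$
So for a small constant $\eps$ we have $\eps w/2\le\eta\le\eps w\le1$. From (\ref{eq:w}), for almost every $z>0$,
$$
-\eta'(z)=\lambda\EE\big[\eta(z-K)+\eps^2w(z-K)^2\big]\ge\lambda\EE\big[e^{\eta(z-K)}-1\big].
$$
Thus $\exp\sum_\bn\eta(x-X_\bn(t\wedge\sigma_x))$ is a supermartingale. Starting from any configuration in $[0,x]$ with $M_x\le2$, the probability that $M_x$ reaches a level $a$ before $\sigma_x$ is therefore at most $e^{2\eps-\eps a/2}$.

{\em Step 2: comparison of two barriers.} Let $x\ge L$ and suppose that $\tau_x<\sigma_x$. If $\sigma_{x-L}\le\tau_x$, then $V_{x-L}\le x$. Otherwise, (\ref{eq:sub}) gives $M_{x-L}(\tau_x)\ge1/w(L)$, and in particular $\tau_{x-L}\le\tau_x<\sigma_{x-L}$. By (\ref{eq:V}), Step 1 and the strong Markov property at $\tau_{x-L}$,
$$
m(x)\le Ce^{\lambda L}f_{x-L}(y)+e^{2\eps-\eps/(2w(L))}\,m(x-L).
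$$
The factor in front of $m(x-L)$ decays faster than any exponential in $L$. By Lemma \ref{le:f}(ii), we may fix a constant $L$ such that
$$
\frac{m(x)}{\bar f_x(y)}\le C+\frac12\,\frac{m(x-L)}{\bar f_{x-L}(y)},\qquad x\ge L .
$$
For $x\le L$ the ratio is at most $1/R(x)\le C$. Hence $m(x)\le C\bar f_x(y)$ for all $x$.

{\em Step 3.} Take $x=x_n$ and suppose that the total progeny lies in $[n,2n]$. If $\sigma_x=\infty$, the final value of $M_x$ is at least $nw(x)=1$, so $\tau_x<\sigma_x$. If $\sigma_x<\infty$, the particle at $V_x$ has a progeny of size at most $2n$. By Step 2, Lemma \ref{le:Y}(ii) and (\ref{eq:V}),
$$
np_{2n}(y)\le\PP(n\le Y(y)\le2n)\le C\bar f_{x_n}(y),
$$
where the first inequality uses Theorem \ref{th:cm}. For $n\ge8$, apply this to $n'=\lfloor n/4\rfloor$. We have $p_k\le p_{2n'}$, and $0\le x_n-x_{n'}\le C$ by (\ref{eq:sub}), so Lemma \ref{le:f}(ii) concludes. For $n<8$ it suffices to note that $R(x_n)\ge c$. \ep

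\subsubsection{Lower bound}

Let $L$ be a large constant, to be chosen below. As $q_n$ is non-increasing and $R\le1$, we may assume that $x:=x_n-L\ge1$. Let $\chi(a)=e^{-a}\ind(a\ge1)$ and $\bar\chi(a)=e^{-a}\ind(a<1)$, and set
$$
Q(y)=\EE\chi(Y(y)/n),\qquad\pi(y)=\EE\bar\chi(Y(y)/n).
$$
By monotonicity, $\EE Q(K)=\sum_{k\ge n}e^{-k/n}q_k\le nq_n$. By Lemma \ref{le:R}, it is thus enough to prove that $\EE Q(K)\ge cR(x)$.

Write (\ref{eq:rde}) as $Y=1+\sum_iY_i$. Then $\chi(Y/n)\ge\sum_i\chi(Y_i/n)\bar\chi((Y-Y_i)/n)$, since at most one term of the sum is non-zero. The Mecke formula gives
\begin{equation}\label{eq:Q}
Q(y)\ge\pi(y)\,\lambda\int_0^y\EE Q(r+K)\,dr .
\end{equation}
By Lemma \ref{le:Y}(i) and (\ref{eq:sub}), $\pi\ge1-\eps U$ on $[0,x]$, where $U(y)=w(x-y)$ and $\eps=Cw(L)$.

We next bound $Q$ from below on $(x,\infty)$, with constants $c_L$ that may depend on $L$. Let $k=\lceil\Lambda e^{\alpha(L+1)}\rceil$. We have $p_k(1)\ge c_L$, since the ancestor may have $k-1$ childless children. Recall that $Y(x)$ is a sum of $Y(1)$ copies of $Y(x-1)$, and note that $1\le nw(x-1)\le e^{\alpha(L+1)}$. By Lemma \ref{le:Y}(iii), $\PP(n\le Y(x)\le k\Lambda n)\ge p_k(1)2^{-k}$, so $Q(x)\ge c_L$. A particle started at $y>x$ reaches $x$ without offspring with probability $e^{-\lambda(y-x)}$. Hence $Q\ge c_Lf_x$ on $(x,\infty)$.

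Let $\omega=(f_x-Q/c_L)_+$, which vanishes on $(x,\infty)$. Since $f_x(y)=\lambda\int_0^y\EE f_x(r+K)dr$ on $[0,x]$, (\ref{eq:Q}) gives there
$$
Q/c_L\ge\pi\,(f_x-T\omega)\ge f_x-\eps Uf_x-T\omega .
$$
Therefore $\omega\le\eps Uf_x+T\omega$. Now $Uf_x=\int_0^x\ind_{[r,x]}(Uf_x)'(r)dr$, so (\ref{eq:green}) and the maximum principle yield
$$
\omega\le\eps\int_0^x\Gamma(\cdot,r)(Uf_x)'(r)\,dr .
$$
By Lemma \ref{le:f}(i), $0\le(Uf_x)'\le CU\bar f_x$. By (\ref{eq:green}) and Lemma \ref{le:f}(iii),
$$
\lambda\EE\omega(K)\le C\eps R(x)\int_0^\infty W(z)w(z)dz\le C\eps R(x),
$$
where $C$ does not depend on $L$. We fix $L$ such that $C\eps\le1/2$. Then
$$
\lambda\EE Q(K)/c_L\ge\lambda\EE f_x(K)-\lambda\EE\omega(K)\ge R(x)/2 ,
$$
and Theorem \ref{th:order} is proved. \ep

\subsection{Proof of Theorem \ref{th:equiv}}\label{sub:equiv}

From now on $\lambda$ is fixed, unless stated otherwise. In this paragraph $x=x_n$. Set $d_n=(p*\tilde p)_n-p_n-\tilde p_n$. By (\ref{eq:pn}), $\cA p_n=\lambda d_n$, and $p_n(0)=0$ for $n\ge2$. The two identities (\ref{eq:ibp}) give
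\begin{equation}\label{eq:key}
q_n=\int_0^\infty w(y)\big(\rho(x)-\rho(y)\big)\,d_n(y)\,dy .
\end{equation}
Define
$$
\Xi_x(r)=\frac{w(x+r)(\rho(x+r)-\rho(x))}{R(x)},\qquad a_n(r)=nd_n(x+r),\qquad a(r)=e^{-\alpha r}h(e^{-\alpha r}).
$$
Then $nq_n/R(x)=-\int_{-x}^\infty\Xi_xa_n$, and this quantity is at least $c$ by Theorem \ref{th:order}. It therefore suffices to find $\eps_L\to0$ such that, for every fixed $L>0$, as $n\to\infty$,
\begin{equation}\label{eq:three}
\int_{-x}^{-L}|\Xi_xa_n|\le\eps_L,\qquad\int_{-L}^\infty|\Xi_x|\,|a_n-a|\to0,\qquad\int_{-L_n}^{-L}|\Xi_xa|\le\eps_L+o(1).
\end{equation}
Note that $e^{-\lambda r}\Xi_x(r)$ is a probability density on $[0,\infty)$. We also have
\begin{equation}\label{eq:Xi}
|\Xi_x(r)|\le Ce^{C|r|},\qquad r\ge-x .
\end{equation}
For $r\le0$ this follows from Lemma \ref{le:f}(i) and (iii). For $r\ge0$ it holds because $\Xi_x\ge e^{-\alpha}\Xi_x(r)$ on $[r,r+1]$.

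{\em First estimate.} We split the convolution as
\begin{equation}\label{eq:split}
(p*\tilde p)_n=\sum_{k\le n/2}p_k\tilde p_{n-k}+\sum_{k<n/2}\tilde p_kp_{n-k}.
\end{equation}
Let $\ell=\lceil n/2\rceil$. By monotonicity and convexity, $0\le\tilde p_{n-k}-\tilde p_n\le3k\tilde p_\ell/n$ for $k\le n/2$, and likewise for $p$. Hence
$$
|d_n(y)|\le3\tilde p_\ell(y)\,\EE[1\wedge Y(y)/n]+3p_\ell(y)\,\EE[1\wedge Y(y+K)/n].
$$
Lemmas \ref{le:f}(i), \ref{le:Y}(i) and \ref{le:up} then give
\begin{equation}\label{eq:dom}
|a_n(-z)|\le Cw(z)\bar f_x(x-z),\qquad0\le z\le x .
\end{equation}
By Lemma \ref{le:f}(iii), the first estimate in (\ref{eq:three}) holds with $\eps_L=C\int_L^\infty Ww$.

{\em Second estimate.} For fixed $r$, $Y(x+r)/n$ converges in law to $e^{\alpha r}Z$, and $Y(x+r+K)/n$ to $e^{\alpha r}\tilde Z$. The sequence $np_k(x+r)$ is convex in $k$ and bounded by $n/k$. By the Arzel\`a-Ascoli theorem, $np_{\lceil tn\rceil}(x+r)$ converges, locally uniformly in $t>0$, to a continuous density of $e^{\alpha r}Z$. The same holds for $\tilde p$ and $\tilde Z$. By (\ref{eq:split}), $n(p*\tilde p)_n(x+r)$ converges to the value at $1$ of the continuous density of $e^{\alpha r}(Z+\tilde Z)$. Thus $a_n\to a$ pointwise.

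Let $r\ge0$. As $\ell p_\ell(y)\le\PP(Y(y)\le\ell)$, Lemma \ref{le:Y}(ii) shows that $np_\ell(x+r)$ and $n\tilde p_\ell(x+r)$ are at most $Ce^{-\lambda r}$. By (\ref{eq:split}) and the same lemma, $n(p*\tilde p)_n(x+r)\le Ce^{-2\lambda r}$. So $e^{\lambda r}a_n(r)$ is bounded. By (\ref{eq:pn}), the function $b_n(r)=e^{\lambda r}np_n(x+r)$ satisfies $0\le b_n'(r)\le Ce^{-\lambda r}$. Since
$$
e^{\lambda r}a_n(r)=-b_n(r)-\EE[e^{-\lambda K}b_n(r+K)]+O(e^{-\lambda r}),
$$
the oscillation of $t\mapsto e^{\lambda t}a_n(t)$ on $[r,\infty)$ is at most $Ce^{-\lambda r}$. The same is true for $a$. Therefore
$$
\int_r^\infty\Xi_x|a_n-a|\le e^{\lambda r}|a_n(r)-a(r)|+Ce^{-\lambda r}.
$$
On $[-L,r]$ we use (\ref{eq:Xi}), (\ref{eq:dom}) and dominated convergence. Letting $n\to\infty$ and then $r\to\infty$ proves the second estimate.

{\em Third estimate.} Passing to the limit in (\ref{eq:dom}) and using (\ref{eq:f}), we get for $0\le z\le x$
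$$
|a(-z)|\le Cw(z)^2\int_z^\infty\frac Rw\le Cw(z)f_x(x-z)+C\int_x^\infty\frac Rw .
$$
By Lemma \ref{le:f}(iii), the first term contributes at most $\eps_L$. For the second term, $(J/w)'=-R/w$ and $J/w\le1/(\lambda+\rho)$ give
$$
\int_x^\infty\frac Rw=\frac{J(x)}{w(x)}-\frac1{\lambda+\alpha}\le C(\alpha-\rho(x))\le\frac Cx\int_0^x(\alpha-\rho)=C\,\frac{\log W(x)}x .
$$
By (\ref{eq:Xi}), its contribution is $O(e^{CL_n}x^{-1}\log x)$. This tends to $0$ because $L_n=o(\log x)$. \ep

\subsection{Proof of Corollary \ref{cor:mom}}

Let $p>1$. For large $k$, the number of $n$ with $x_n\in[k,k+1)$ is of order $1/w(k)$. By Theorem \ref{th:order} and Lemma \ref{le:R}, $\EE N^p<\infty$ if and only if $\int w^{-p}R<\infty$. By (\ref{eq:R}) and Fubini's theorem, this is equivalent to $\int w^{1-p}d\rho<\infty$, and then to $\int w^{1-p}(\alpha-\rho)<\infty$. Note that $\alpha-\rho=W'/W$ and $W'=\sum_{k\ge1}g^{*k}$.

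If $\lambda\phi'(\alpha)=1$, then $W$ is unbounded and the last integral diverges. In this case $\lambda\phi(p\alpha)\ge p\alpha$ by convexity. If $\lambda\phi'(\alpha)<1$, then $W$ is bounded, and the condition becomes $\int e^{(p-1)\alpha x}W'(x)dx<\infty$. This holds if and only if
$$
\int_0^\infty e^{(p-1)\alpha x}g(x)dx=\frac{\lambda\phi(p\alpha)-\alpha}{(p-1)\alpha}<1,
$$
that is, $\lambda\phi(p\alpha)<p\alpha$. The value of the supremum follows from the strict convexity of $\phi$. \ep

\subsection{Proof of Corollary \ref{cor:reg}}

\subsubsection{Proof of (i)}

By Lemma \ref{le:R}, the limit of $R(x+r)/R(x)$ is $e^{-\beta'r}$ for some $\beta'$, and $\beta'\geq\alpha$ since $R\le w$. The integral $\int w^{-p}R$ converges for $p\alpha<\beta'$ and diverges for $p\alpha>\beta'$. By Corollary \ref{cor:mom} and its proof, $\beta'=\beta$.

By (\ref{eq:R}), the measure $e^{-\lambda r}J(x+r)\,d\rho(x+r)/R(x)$ gives to $(r,\infty)$ the mass $e^{-\lambda r}R(x+r)/R(x)$, which tends to $e^{-(\lambda+\beta)r}$. Also $J(x+r)/w(x)\to e^{-\alpha r}/(\lambda+\alpha)$, locally uniformly in $r$. Hence
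$$
\Xi_x(r)\to\Xi(r)=(\lambda+\alpha)(\lambda+\beta)e^{-\alpha r}\int_0^re^{(\alpha-\beta)t}dt=-\frac{(\lambda+\alpha)(\lambda+\beta)}{\alpha}\,\psi(e^{-\alpha r}).
$$
We have $\int_0^\infty e^{-\lambda r}\Xi(r)dr=1$, and $e^{\lambda r}a(r)$ is bounded on $[0,\infty)$. Scheff\'e's lemma and (\ref{eq:Xi}) give $\int_{-L}^\infty\Xi_xa\to\int_{-L}^\infty\Xi a$. By (\ref{eq:three}) and Fatou's lemma, $\Xi a$ is integrable and $nq_n/R(x_n)\to-\int_\R\Xi a$. The change of variable $t=e^{-\alpha r}$ identifies this limit as $C_*$. It is positive by Theorem \ref{th:order}.

We have just seen that $\psi h$ is integrable, and so is $h$. By the definition of $h$,
\begin{equation}\label{eq:S}
\int_0^\infty(e^{-\theta t}-1)h(t)\,dt=S(\theta).
\end{equation}
Since $S(\theta)=o(\theta)$, we get $\int th(t)dt=0$. Now let $\gamma=1$. For a numerical constant $c_0$,
$$
\int_0^\infty\big(e^{-\theta t}-1+\theta t\ind(\theta\le1)\big)\theta^{-2}d\theta=t\log t+c_0t,
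$$
and the integral of the absolute value is at most $Ct(1+|\log t|)$. Fubini's theorem and Lemma \ref{le:Y}(iv) give $\int\psi h=\int S(\theta)\theta^{-2}d\theta=\alpha/\lambda$. \ep

\subsubsection{Proof of (ii)}

Theorem \ref{th:order} and the definition of $R$ give $n^2q_n\le C(\alpha-\rho(x_n))\to0$. This settles the case $\alpha=\beta$.

Assume that $\delta=\beta-\alpha>0$. Then $W$ increases to $W_\infty=1/(1-\lambda\phi'(\alpha))<\infty$, and $e^{-\alpha x_n}\sim1/(nW_\infty)$. The function $g_\delta(x)=e^{\delta x}g(x)$ has integral $(\lambda\phi(\beta)-\alpha)/\delta\le1$. It is directly Riemann integrable, because $g$ is monotone. Moreover $e^{\delta x}W'(x)=\sum_{k\ge1}g_\delta^{*k}(x)$.

If $\lambda\phi(\beta)<\beta$, this sum tends to $0$, since the renewal measure is finite. If $\lambda\phi(\beta)=\beta$, then $g_\delta$ is a probability density with mean $(\lambda\phi'(\beta)-1)/\delta$. By the key renewal theorem \cite[XI.1]{Fe}, the sum tends to $\delta/(\lambda\phi'(\beta)-1)$, read as $0$ if $\phi'(\beta)=\infty$.

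When the limit is $0$, we get $n^2q_n\leq CW'(x_n)=o(n^{1-\gamma})$. Otherwise, by dominated convergence,
$$
R(x)\sim\frac{\delta\,w(x)(\alpha-\rho(x))}{(\lambda+\alpha)(\lambda+\beta)},\qquad\alpha-\rho(x)\sim\frac{\delta e^{-\delta x}}{W_\infty(\lambda\phi'(\beta)-1)} .
$$
So (i) applies, and with $\int th(t)dt=0$ it gives the stated constant. \ep

\subsubsection{Proof of (iii)}

Here $\gamma=1$, and $g$ is a probability density with mean $\mu=\lambda\phi''(\alpha)/2<\infty$. By the key renewal theorem, $W'$ is bounded and tends to $1/\mu$. Extend $W'$ and $g$ by $0$ on $(-\infty,0)$. Fix $r>0$ and let $\omega(x)=W'(x)-W'(x-r)$. We claim that $x\omega(x)\to0$.

We first check that $\omega$ is integrable. Denote Laplace transforms by a hat. The function $E(s)=(1+1/s)(1-\hat g(s))$ is $1$ plus the transform of the integrable function $x\mapsto\int_x^\infty g-g(x)$. It has no zero in $\Re s\ge0$, its value at $0$ being $\mu$. By the Paley-Wiener theorem \cite{PW}, $1/E$ is also $1$ plus the transform of a function of $L^1(\R_+)$. Since
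$$
\hat\omega(s)=\hat g(s)\,(1-e^{-rs})(1+1/s)/E(s),
$$
we get $\omega\in L^1$. Its integral is $\lim_x\int_{x-r}^xW'=r/\mu$.

Let $g_r=g-g(\cdot-r)$, so that $\omega=g_r+g*\omega$. Multiplying by $x$ gives $x\omega=z+g*(x\omega)$, where $z=xg_r+(xg)*\omega$. Hence $x\omega=z+W'*z$. The function $z$ is integrable and tends to $0$, and $\int z=-r+\mu\cdot r/\mu=0$. The claim follows by dominated convergence.

Since $W(x)\sim x/\mu$, we obtain
$$
\rho(x)-\rho(x-r)=\frac{W'(x-r)(W(x)-W(x-r))}{W(x)W(x-r)}-\frac{\omega(x)}{W(x)}\sim\frac r{x^2}.
$$
Summing unit increments gives $\rho(x+r)-\rho(x)\le C(1+r)/x^2$ for $x\geq1$. By dominated convergence, $R(x)\sim w(x)(\lambda+\alpha)^{-2}x^{-2}$. Now (i) gives $q_n\sim1/(\alpha\lambda n^2x_n^2)$. We conclude with $x_n\sim\alpha^{-1}\log n$ and $\EE N=\alpha/\lambda$. \ep

\subsection{Proof of Corollary \ref{cor:exp}}

Here $\phi(u)=1/(1-u)$ for $u<1$. With $\Delta=\sqrt{1-4\lambda}$, we have $\alpha=(1-\Delta)/2$ and $\beta=(1+\Delta)/2$. The first two statements are cases (ii) and (iii) of Corollary \ref{cor:reg}.

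For the third, we let $\lambda$ vary in $[\lambda_0,1/4]$. Equation (\ref{eq:w}) becomes $w''+w'+\lambda w=0$ with $w(0)=1$ and $w'(0)=0$. Thus $W(x)=1+\alpha\int_0^xe^{-\Delta t}dt$. As a function of $r$, the expression $w(x+r)w'(x)-w'(x+r)w(x)$ solves the same differential equation. It vanishes at $0$, and its derivative there is the Wronskian $w'(x)^2-w''(x)w(x)=\lambda e^{-x}$. Its Laplace transform at $\lambda$ is therefore $w(x)R(x)=e^{-x}/(\lambda+2)$.

By Theorem \ref{th:order}, $q_n\asymp e^{-x_n}=(nW(x_n))^{-1/\alpha}$. We have $1/\alpha=1+\gamma=2+\Delta/\alpha$, and $W^{\Delta/\alpha}$ lies between $1$ and $C$. Finally $x_n\asymp\log n$, so $1/W(x_n)\asymp\Delta+1/\log n$. \ep

\subsection{Some comments on the constants}

For $\gamma>1$, the constant in Corollary \ref{cor:reg}(ii) involves the law of $Z$, and we have no closed form for it in general. It is explicit when $\gamma=2$. Indeed, (\ref{eq:theta}) gives $\EE Z=W_\infty$, and expanding (\ref{eq:S}) at $0$ gives $\int t^2h(t)dt=2\EE Z\,\EE\tilde Z=2\phi(\alpha)W_\infty^2$. Under the assumptions of (ii) we thus have
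$$
\PP(N=n)\sim\frac{2\,\EE N}{\lambda\phi'(\beta)-1}\;n^{-3}.
$$
For exponential $K$ this is the case $\lambda=2/9$, where $\PP(N=n)\sim3n^{-3}$. The constant $3$ matches the blow-up $\EE N^2\sim3/(\gamma-2)$ as $\lambda\uparrow2/9$, which follows from the formula $\EE N^2=2/(3\sqrt{1-4\lambda}-1)$ of \cite{B08}.

\section{Total progeny in the unstable regime}\label{sec:unst}

In this section we prove Theorem \ref{th:unst}. We assume that $G(1)<1$, and we set $s_*=\sup\{s:G(s)<1\}$. Then $1\le s_*\le1/q_1$, and $G(s_*)\le1$ by monotone convergence.

\subsection{The point $s_*$}

Let $0<s<s_*$. The function $t\mapsto e^{\lambda t}F_t(s)$ is non-decreasing by (\ref{eq:F}), and $\EE F_K(s)<\infty$. So $F_t(s)$ is finite on some interval $[0,t_0]$. There it solves (\ref{eq:ode}), whose right-hand side is negative on $(0,s_*)$. By the semigroup property, (\ref{eq:ode}) holds and $F_t(s)\le s$ for all $t$. Letting $s\uparrow s_*$, we see that $\Phi(t)=F_t(s_*)$ is bounded by $s_*$. It is continuous by (\ref{eq:F}).

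Suppose that $G(s_*)<1$. For small $\eps>0$, the contraction principle extends $\Phi$ continuously to $[-\eps,0]$ as a non-negative solution of
$$
\Phi(t)=s_*\exp\Big(\lambda\int_t^0\big(1-\EE\Phi(r+K)\big)dr\Big).
$$
The function $r\mapsto\EE\Phi(r+K)$ is continuous and equals $G(s_*)<1$ at $0$. After decreasing $\eps$, we thus have $s:=\Phi(-\eps)>s_*$ and $\EE\Phi(K-\eps)<1$. But $t\mapsto\Phi(t-\eps)$ solves (\ref{eq:F}) with parameter $s$. By minimality, $G(s)\le\EE\Phi(K-\eps)<1$, which contradicts the definition of $s_*$. Hence $G(s_*)=1$, and so $s_*>1$.

\subsection{Proof of Theorem \ref{th:unst}}

Let $0<s<s_*$. The flow of the autonomous equation (\ref{eq:ode}) satisfies
$$
s(1-G(s))\,\partial_sF_t(s)=F_t(s)\big(1-G(F_t(s))\big).
$$
Averaging over $t=K$, we find that $s(1-G(s))G'(s)\to B$ as $s\uparrow s_*$. Since $\EE F_K(s_*)=1<s_*$, we have $0<F_K(s_*)<s_*$ with positive probability. Therefore $B>0$.

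The derivative of $(1-G)^2$ tends to $-2B/s_*$, so $(1-G(s_*z))^2\sim2B(1-z)$ as $z\uparrow1$. It follows that
$$
\sum_{n\ge1}nq_ns_*^nz^n\sim\sqrt{B/2}\;(1-z)^{-1/2}.
$$
By Karamata's Tauberian theorem \cite[XIII.5]{Fe}, $\sum_{k\le n}kq_ks_*^k\sim\sqrt{2Bn/\pi}$.

Since $G(s_*)<\infty$, the measure $\nu$ of Theorem \ref{th:cm} is supported in $[0,1/s_*]$. The sequence $q_ks_*^k$ is thus non-increasing. We compare $q_ns_*^n$ with the sums over $(1-\eps)n<k\le n$ and over $n<k\le(1+\eps)n$, and we let $\eps\to0$. This gives $q_ns_*^n\sim\sqrt{B/(2\pi)}\,n^{-3/2}$. \ep

\begin{thebibliography}{99}

\bibitem{AHZ} E.~A\"\i d\'ekon, Y.~Hu and O.~Zindy. The precise tail behavior of the total progeny of a killed branching random walk. {\em Ann. Probab.}, 41:3786--3878, 2013.

\bibitem{AK} D.~Aldous and W.~Krebs. The ``birth-and-assassination'' process. {\em Statist. Probab. Lett.}, 10:427--430, 1990.

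\bibitem{BBHM} J.~Berestycki, \'E.~Brunet, S.~Harris and P.~Mi\l o\'s. Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift. {\em J. Funct. Anal.}, 273, 2017.

\bibitem{B08} C.~Bordenave. On the birth-and-assassination process, with an application to scotching a rumor in a network. {\em Electron. J. Probab.}, 13, 2008. arXiv:0801.4499.

\bibitem{B14} C.~Bordenave. Extinction probability and total progeny of predator-prey dynamics on infinite trees. {\em Electron. J. Probab.}, 19(20), 2014.

\bibitem{Bu} D.~Burkholder. Distribution function inequalities for martingales. {\em Ann. Probab.}, 1:19--42, 1973.

\bibitem{Co} P.-A.~Corre. Number of particles absorbed in a BBM on the extinction event. arXiv:1611.01833.

\bibitem{Fe} W.~Feller. {\em An Introduction to Probability Theory and its Applications, Vol. II}. Second edition, Wiley, 1971.

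\bibitem{FHS} U.~Franz, T.~Hasebe and S.~Schlei\ss inger. Monotone increment processes, classical Markov processes, and Loewner chains. arXiv:1811.02873.

\bibitem{Go} C.~Goldie. Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.}, 1:126--166, 1991.

\bibitem{Ko} I.~Kortchemski. Predator-prey dynamics on infinite trees: a branching random walk approach. {\em J. Theoret. Probab.}, 29, 2016. arXiv:1312.4933.

\bibitem{KKR} A.~Kuznetsov, A.~Kyprianou and V.~Rivero. The theory of scale functions for spectrally negative L\'evy processes. arXiv:1104.1280.

\bibitem{LP} J.-G.~Liu and R.~Pego. On generating functions of Hausdorff moment sequences. arXiv:1401.8052.

\bibitem{Ma} P.~Maillard. The number of absorbed individuals in branching Brownian motion with a barrier. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49, 2013. arXiv:1004.1426.

\bibitem{Ne} J.~Neveu. Multiplicative martingales for spatial branching processes. In {\em Seminar on Stochastic Processes, 1987}. Birkh\"auser, 1988.

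\bibitem{PW} R.~Paley and N.~Wiener. {\em Fourier Transforms in the Complex Domain}. American Mathematical Society, 1934.

\bibitem{Pr} C.~Profeta. Total progeny for spectrally negative branching L\'evy processes with absorption. arXiv:2506.04783.

\end{thebibliography}

\end{document}
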